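\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\mathbb{P}_N}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mh}{\widehat{\mathcal M}}
\newcommand{\mC}{\mathcal C}
\newcommand{\mB}{\mathcal B}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Sure Screening for Every Design\\ by Sequential Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guarantees for variable screening usually assume that every important variable is visible in a marginal or low-order conditional statistic, and that the covariates are not too correlated. We remove both assumptions. The covariates may have any joint distribution, and unobserved confounders are allowed. The regression function need only be monotone in the variables being sought, which covers generalized linear and monotone single-index models with arbitrary coefficients. We give a polynomial-time procedure that conditions each covariate on a few of the residuals formed before it. From $\mathrm{poly}(1/\tau)\log p$ observations it returns $\mathrm{poly}(1/\tau)$ variables, and it finds an effect of importance $\tau$ at all but $\mathrm{poly}(1/\tau)$ of the $p$ positions that the effect could occupy. None of these bounds depends on the design or on the number of active variables. Sure screening follows as soon as the active set is slightly random. For binary covariates, the numbers of selected variables, exceptional positions and responses are $O(\tau^{-2})$, $O(\tau^{-2})$ and $O(\tau^{-2}\log p)$, and all three orders are optimal. We also prove a sure screening theorem for conditioning on a randomly chosen set of variables.
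\end{abstract}

\section{INTRODUCTION}

A screening method must cut $p$ candidate variables down to a short list, from a sample much smaller than $p$, without losing a variable that matters. Fan and Lv (2008) called the last requirement sure screening and proved it for ranking by marginal correlation. Their idea was carried to generalized linear models (Fan and Song 2010), additive models (Fan, Feng and Song 2011) and model-free utilities (Li, Zhong and Zhu 2012). This theory rests on two assumptions. The first, known as faithfulness, is that every important variable has a large marginal utility. The second restricts the dependence among the covariates, typically through the largest eigenvalue of their covariance matrix, and serves to keep the list short.

Barut, Fan and Verhasselt (2012) showed how easily both can fail. Take standard normal covariates with common correlation $0.5$ and a linear model with nonzero coefficients $3,3,3,3,3,-7.5$. The variable with the largest coefficient is then uncorrelated with the response. They proposed to rank variables by their contribution given a conditioning set, and their simulations show that even a randomly chosen set helps. Their theorems, however, need conditional forms of the same two assumptions. This leaves the basic question open: can conditioning make screening work for \emph{every} distribution of the covariates?

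For parametric models there are answers. In linear regression, faithfulness can be avoided under eigenvalue conditions (Wang 2009; Wang and Leng 2016), or studied under random coefficients (B\"uhlmann, Kalisch and Maathuis 2010; Genovese et al.\ 2012). The Lasso handles generalized linear models when the coefficients and the curvature of the likelihood are controlled (van de Geer 2008). These methods remove confounding by fitting the whole regression function. In a nonparametric model that is too expensive, and exact selection can need a sample exponential in the number of active variables (Comminges and Dalalyan 2012). The known nonparametric guarantees therefore assume something else: independent covariates (Gamarnik and Gaudio 2019), a condition on their density (Xu, Chen and Lafferty 2016), a form of faithfulness (Azadkia and Chatterjee 2021), or access to the conditional behavior of a covariate given the others (Cand\`es et al.\ 2018; Shah and Peters 2020).

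We show that none of this is needed for monotone effects, apart from a few exceptional positions. In its simplest form the result concerns the model
\begin{equation}\label{eq:intro}
\E(Y\mid X,W)=f(X_j,W),\qquad f \text{ monotone in its first argument}.
\end{equation}
Here $W$ collects everything else that affects $Y$, whether observed or not, and the law of $(X,W)$ is arbitrary. Measure the importance of $X_j$ by $|\E\,\Cov(Y,X_j\mid X_{-j},W)|$, with $X_j$ and $Y$ scaled to $[0,1]$. Our procedure uses $\mathrm{poly}(1/\tau)\log p$ observations and returns $\mathrm{poly}(1/\tau)$ variables. Fix $f$ and the law of $(X,W)$, and let $j$ run over all $p$ positions. Then \emph{at most $\mathrm{poly}(1/\tau)$ positions have importance $\tau$ and are missed}, however large $p$ is. For binary covariates the count is $O(\tau^{-2})$.

The exceptions cannot be removed. With unobserved confounders, every procedure has $\Omega(\tau^{-2})$ of them. Without confounders the same holds for every polynomial-time procedure, unless noisy sparse parities can be learned efficiently.

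It follows that sure screening holds for every design once each active variable is placed at random among polynomially many candidates. Random placement does not by itself help marginal screening. In the example above the design is exchangeable, so the cancellation occurs wherever the active set is put. Random supports were used by Cand\`es and Plan (2009) for incoherent linear designs. The closest earlier result is due to Chandrasekaran, Meka and Stavropoulos (2025), who obtain polynomial-time prediction in \emph{linear} regression for arbitrary designs and a uniformly random support. We treat screening rather than prediction, allow nonparametric and confounded models, and need far less randomness. Neither result implies the other.

Several ingredients of the proof are borrowed. Testing a variable through its residual goes back to partial correlation, and in high dimensions to Zhang and Zhang (2014). Our update rule is the boosting step behind the regularity lemma of Trevisan, Tulsiani and Vadhan (2009) and multicalibration (H\'ebert-Johnson et al.\ 2018). Counting nearly orthogonal vectors is familiar from statistical query lower bounds (Blum et al.\ 1994). That monotone effects are visible marginally under independence is classical; see Mossel, O'Donnell and Servedio (2004). The new step is to fit each covariate, in sample, to the \emph{residuals} of its predecessors. This makes all $p$ residuals nearly orthogonal, keeps their signs, and overfits very little.

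Section 2 describes the models and the procedure, and Section 3 gives the sure screening theorems. Section 4 deals with the threshold and with random conditioning sets. Section 5 contains the lower bounds. Proofs are collected in the Appendix.

\section{SEQUENTIAL CONDITIONAL SCREENING}

\subsection{Monotone Regression Models}

Let $X=(X_1,\dots,X_p)$ take values in $\mathcal X^p$. We call $\mathcal X=\{0,1\}$ the \emph{binary case} and $\mathcal X=(0,1)$ the \emph{general case}. Any real covariate, discrete or continuous, can be brought into $(0,1)$ by an increasing map. Let $W$ be an arbitrary random element, and let $J=(J_1,\dots,J_s)$ be the distinct indices of the active variables. The response $Y\in[0,1]$ satisfies
\begin{equation}\label{eq:model}
\E(Y\mid X,W,J)=f(X_{J_1},\dots,X_{J_s},W)
\end{equation}
for an unknown function $f$ with values in $[0,1]$. Nothing is assumed about the law of $(X,W)$.

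\begin{condition}\label{c1}
For each $a\le s$, the function $f$ is either nondecreasing in its $a$th argument for all values of the other arguments, or nonincreasing in it for all values of the other arguments.
\end{condition}

\begin{condition}\label{c2}
There is a number $D$ such that $\PP(J_a=j\mid J_{-a})\le 1/D$ for all $a$ and $j$, where $J_{-a}=(J_c)_{c\ne a}$.
\end{condition}

A uniformly random placement has $D=p-s+1$, but much smaller values will do. Since $W$ may include observed covariates, a variable that violates either condition can be moved into $W$. The guarantees then apply to the remaining variables.

Condition~\ref{c1} allows arbitrary interactions and discontinuities. It also covers generalized linear models with unbounded responses. The likelihood ratio in such a model is monotone, so any increasing transformation of the response into $[0,1]$ has a mean that is monotone in the linear predictor.

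The data consist of $N$ independent copies $(X_i,W_i)$ of $(X,W)$, independent of $J$, and conditionally independent responses $Y_i$. We observe all the $X_i$ and none of the $W_i$. We observe $Y_i$ for $i$ in an independent, uniformly random set $I\subset\{1,\dots,N\}$ of size $n$. The usual setting is $n=N$. We allow $n<N$ because fewer responses than covariate vectors are needed.

For $u,v\in\mathbb R^N$ write $\PN u=N^{-1}\sum_iu_i$, $\ip uv=\PN(uv)$ and $\|u\|^2=\ip uu$. Operations on vectors are coordinatewise.

\subsection{Sequential Conditioning}

Fix a target importance $\tau\in(0,1/4]$ and put
\[
(M,\theta)=
\begin{cases}
(1,\ \tau/32)&\text{in the binary case},\\
(\lceil 1/\tau\rceil,\ \tau^2/256)&\text{in the general case}.
\end{cases}
\]
In both cases let $\gamma=\theta^2/2$, $\eta=\tau/16$ and $t_m=m/(M+1)$. For $h\in[0,1]^N$ define
\[
c(h)=\one\{h<\eta\}-\one\{h>1-\eta\}.
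\]
The variables are processed in any fixed order, say $1,\dots,p$. Those that come before $j$ are its \emph{predecessors}. For $j=1,\dots,p$ and $m=1,\dots,M$ we form a residual $r_{jm}\in[-1,1]^N$ as follows.

\begin{enumerate}
\item Let $b=(\one\{X_{ij}>t_m\})_{i\le N}$ and $h=(1/2,\dots,1/2)$.
\item Go through $c(h)$ and the vectors $\pm r_{lk}$, $l<j$, $k\le M$, in a fixed order. If one of them, $v$, satisfies $\ip{b-h}{v}>\gamma$, take the first such $v$, replace $h$ by $h+\gamma v$ truncated to $[0,1]$, and repeat this step.
\item When there is no such $v$, set $r_{jm}=b-h$.
\end{enumerate}

The responses enter only at the end. The utility of $X_j$ and the selected set are
\begin{equation}\label{eq:rule}
T_j=\max_{m\le M}\Big|\frac1n\sum_{i\in I}Y_i\,r_{jm,i}\Big|,
\qquad
\Mh=\{j:\ T_j\ge2\theta\}.
\end{equation}
We call this \emph{sequential conditional screening}.

The construction resembles Gram--Schmidt orthogonalization, with two differences. Exact orthogonalization would make the residuals vanish once $N$ independent columns had been seen, and the tolerance $\gamma$ prevents this. The truncation guarantees that $r_{jm}\ge0$ where $b=1$ and $r_{jm}\le0$ where $b=0$, which is what allows monotonicity to be used. The direction $c(h)$ stops the fit from being confidently wrong too often.

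\section{SURE SCREENING PROPERTIES}

\subsection{Properties on Population Level}

Hold $J$ fixed and let $j=J_a$. We define the \emph{importance} of the $a$th active variable as
\begin{equation}\label{eq:omega}
\omega_a=\max_A\big|\E\,\Cov(Y,X_j\mid X_A,W)\big|.
\end{equation}
The maximum is over index sets $A$ that exclude $j$ and contain the predecessors of $j$ and the other active variables. One may always take $A$ to be everything except $j$.

A lower bound on $\omega_a$ is a minimum signal condition and not a faithfulness condition, because all other causes of $Y$ are held fixed in \eqref{eq:omega}. To make this precise, let $V_a=\E\,\Var\{f(X_J,W)\mid X_{-j},W\}$. This is the increase in the best attainable squared prediction error when $X_j$ is withheld.

\begin{prop}\label{prop}
Assume Condition~\ref{c1}.
\begin{enumerate}
\item[(i)] If $V_a>0$, then $\omega_a>0$. In the binary case $\omega_a\ge V_a$.
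\item[(ii)] If $X_j$ has a conditional density at most $B$ given $(X_{-j},W)$, then $\omega_a\ge V_a^2/(4B)$.
\item[(iii)] If the difference quotients of $f$ in its $a$th argument are at least $c$ in absolute value, then $\omega_a\ge c\,\E\,\Var(X_j\mid X_{-j},W)$.
\end{enumerate}
\end{prop}

\subsection{Properties on Sample Level}

The first result is deterministic. It takes the place of the eigenvalue condition.

\begin{thm}\label{thm1}
The following hold for every matrix of covariates.
\begin{enumerate}
\item[(i)] Each residual is formed after fewer than $\theta^{-4}$ updates. The procedure therefore takes $O(p^2M^2N\theta^{-4})$ arithmetic operations.
\item[(ii)] For every $g\in[0,1]^N$, the set
\[
\mB(g)=\Big\{j:\ \max_{m\le M}|\ip{g}{r_{jm}}|\ge\theta\Big\}
\]
has at most $2\theta^{-2}$ elements.
\end{enumerate}
\end{thm}

Part (ii) is used twice. Applied to the regression function, it bounds the number of selected variables. Applied to the regression function with its $a$th argument frozen at a constant, it bounds the number of positions at which the rest of the model can cancel the effect of the $a$th variable. This gives the main theorem.

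\begin{thm}\label{thm2}
Assume Conditions~\ref{c1} and~\ref{c2}, let $\delta\in(0,1)$, and suppose that
\begin{equation}\label{eq:sizes}
n\ge 8\,\theta^{-2}\log(8pM/\delta),
\qquad
N\ge 64\,\tau^{-1}\theta^{-4}\log(8pM/\delta).
\end{equation}
Then, for every distribution of $(X,W)$,
\[
\PP\Big(|\Mh|\le2\theta^{-2}\ \text{ and }\ J_a\in\Mh\text{ for all $a$ with }\omega_a\ge\tau\Big)
\ \ge\ 1-\delta-\frac{2sM}{\theta^2D}.
\]
\end{thm}

The probability includes the randomness of $J$. The theorem also has a reading in which the active set is not random.

\begin{cor}\label{cor}
Fix a distribution of $(X,W)$ and a function $f$ as in \eqref{eq:intro}, and assume \eqref{eq:sizes} with $\delta=1/4$. Call a position $j$ \emph{hidden} if, in model \eqref{eq:intro}, the variable $X_j$ has importance at least $\tau$ and $\PP(j\notin\Mh)>1/2$. Then fewer than $8M\theta^{-2}$ positions are hidden.
\end{cor}

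Table~\ref{tab} lists the resulting orders. The number of active variables does not appear in it, although $f$ is nonparametric and cannot itself be estimated from so few observations.

\begin{table}[ht]
\centering
\caption{Orders of magnitude in Theorem~\ref{thm2} and Corollary~\ref{cor}, with $\Lambda=\log(8pM/\delta)$.}\label{tab}
\begin{tabular}{lcccc}
\hline
 & selected variables & hidden positions & responses $n$ & covariate vectors $N$\\
\hline
binary case & $\tau^{-2}$ & $\tau^{-2}$ & $\tau^{-2}\Lambda$ & $\tau^{-5}\Lambda$\\
general case & $\tau^{-4}$ & $\tau^{-5}$ & $\tau^{-4}\Lambda$ & $\tau^{-9}\Lambda$\\
\hline
\end{tabular}
\end{table}

Section 5 shows that the first three entries of the binary row are optimal. We do not know the best exponents for the other entries, and the constants have not been optimized. When $n=N$ and $\tau=n^{-\kappa}$, the theorem allows $\log p=o(n^{1-5\kappa})$ in the binary case for $\kappa<1/5$, and $\log p=o(n^{1-9\kappa})$ in the general case for $\kappa<1/9$. These ranges are narrower than the range $\log p=o(n^{1-2\kappa})$ available for bounded data when faithfulness is assumed.

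\subsection{Generalized Linear and Single-Index Models}

In Theorem~\ref{thm2} the function $f$ is fixed before the active set is drawn. In single-index models the link and the coefficients may instead be chosen afterwards, in the least favorable way. Suppose that $W$ is absent and
\begin{equation}\label{eq:sim}
\E(Y\mid X,J)=\phi\Big(\beta_0+\sum_{a=1}^s\beta_a\,\psi_{J_a}(X_{J_a})\Big).
\end{equation}
Here $\phi$ is monotone with values in $[0,1]$. The $\psi_j$ are fixed nondecreasing real functions, for instance those that return the covariates to their original scale.

\begin{thm}\label{thm3}
Assume Condition~\ref{c2}, \eqref{eq:sizes} and \eqref{eq:sim}, where $\phi,\beta_0,\dots,\beta_s$ may depend on $J$ in any way. Then the event in Theorem~\ref{thm2} has probability at least
\[
1-\delta-\frac{2s(N+1)^s}{\theta^2D}.
\]
\end{thm}

For a uniformly random active set, the last term tends to zero whenever $s\log N=o(\log p)$. In that regime sure screening holds in every generalized linear model, for every design and almost every active set. No bound on the coefficients or on moments is required, and the link need not be known or continuous. Noiseless linear classification is included.

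\section{SELECTION OF THE THRESHOLD AND THE CONDITIONING SET}

\subsection{The Threshold}

The threshold in \eqref{eq:rule} involves no unknown quantity. Given $n,N,p$ and $\delta$, one can use any $\tau$ allowed by \eqref{eq:sizes}, and the guarantee then covers all variables with at least that importance. One may also keep the $\lfloor2\theta^{-2}\rfloor$ variables with the largest $T_j$. On the event of Theorem~\ref{thm2}, this list contains $\Mh$.

\subsection{Random Conditioning}

The cost of the full procedure is quadratic in $p$. A single random conditioning set gives a version whose cost is linear in $p$, with a longer list.

Fix an integer $Q\le p$. Put the variables in a uniformly random order, draw $q$ uniformly from $\{0,\dots,Q-1\}$, and let $\mC$ be the first $q$ variables. Form the residuals of $\mC$ as before. Treat each $j\notin\mC$ as if it came immediately after $\mC$, so that its predecessors are the members of $\mC$. With the resulting utilities $T_j^{\mC}$, select
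\[
\Mh_{\mC}=\mC\cup\{j\notin\mC:\ T_j^{\mC}\ge2\theta\}.
\]
This takes $O(pQM^2N\theta^{-4})$ operations. In \eqref{eq:omega} it now suffices to condition on $\mC$, the other active variables and $W$. An active variable may therefore have close copies elsewhere in the design and still be important.

\begin{thm}\label{thm4}
Assume Conditions~\ref{c1} and~\ref{c2} and \eqref{eq:sizes}, and let $R\ge1$. With probability at least
\[
1-\delta-\frac{2\,(R+sMp/D)}{\theta^2Q},
\]
the set $\Mh_{\mC}$ has at most $Q+p/R$ elements and contains every $J_a$ with $\omega_a\ge\tau$.
\end{thm}

For a uniformly random active set with $s\le p/2$, a conditioning set of size $O\{\theta^{-2}(R+sM)\}$ thus reduces the number of remaining variables by the factor $R$, whatever the design. This supports the observation of Barut, Fan and Verhasselt (2012) that random conditioning sets help, although our residuals are not their marginal likelihood fits. The theorem is in the spirit of the pinning lemma (Raghavendra and Tan 2012), but it avoids conditioning on exponentially many cells.

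\section{LOWER BOUNDS}

Throughout this section the covariates are binary. The size of the list and the number of responses are already forced by independent designs.

\begin{thm}\label{thm5}
Let $X$ be uniform on $\{0,1\}^p$.
\begin{enumerate}
\item[(i)] For every odd $s\le p$ there is a model satisfying Condition~\ref{c1} in which $s$ variables have importance at least $1/(6\sqrt s)$.
\item[(ii)] For $\tau\le1/8$ there is a model with $s=1$, $D=p$ and $\omega_1=\tau$ in which, whatever $N$ is, a procedure that returns at most $K$ variables and selects $J_1$ with probability at least $1/2$ needs
\[
n\ge\frac{\log(p/K)-2\log2}{32\tau^2}.
\]
\end{enumerate}
\end{thm}

We turn to the hidden positions. In the \emph{noisy $k$-sparse parity problem} on $d$ bits one sees independent pairs $(z,\zeta)$, where $z$ is uniform on $\{\pm1\}^d$ and $\zeta\in\{\pm1\}$. Under the null hypothesis $\zeta$ is an independent fair sign. Under the alternative, $\E(\zeta\mid z)=\frac12\prod_{i\in S}z_i$ for a uniformly random set $S$ of size $k$. The best known algorithms need time $d^{\Omega(k)}$ for small $k$ (Feldman et al.\ 2009; Valiant 2015), and it is a standard conjecture that polynomial time is impossible when $k\to\infty$ with $k\le d/2$.

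\begin{thm}\label{thm6}
Let $D\ge1$ be an integer and $\tau=1/(1536\sqrt D)$. Consider procedures that return at most $p/16$ variables, with any $n$ and $N$.
\begin{enumerate}
\item[(i)] Let $p\ge4D$. For every procedure there is a model with $s=1$ satisfying Condition~\ref{c1}, with $J_1$ uniform on $D$ positions and $\omega_1\ge\tau$ at each of them, in which $J_1$ is selected with probability at most $1/4$.
\item[(ii)] Let $1\le k\le d$ and $p\ge4Dd$. There is a family of models without unobserved variables, in which the regression function is a nondecreasing function of $2Dk+1$ covariates. One of these, $J_1$, is uniform on $D$ positions and has importance at least $\tau$. If a procedure selects $J_1$ with probability at least $1/2$ in every model of the family, it yields a test for the noisy $k$-sparse parity problem on $d$ bits. The test uses $N$ pairs, has advantage at least $1/4$, and has the same running time up to a polynomial overhead.
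\end{enumerate}
\end{thm}

Theorems~\ref{thm2} and~\ref{thm6} determine, up to a constant factor, how much randomness in the position of a binary variable is needed. With $C\tau^{-2}$ candidate positions it can be found in polynomial time for every design. With $c\tau^{-2}$ positions it cannot be kept even in a list of length $p/16$. Some condition like monotonicity is also needed: a noisy parity on a uniformly random active set has $V_a$ bounded away from zero, and screening for it would solve the problem above.

\section*{APPENDIX}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{subsection}{0}

We use two standard inequalities. First, let $Z$ be an average of $n$ independent variables, each confined to an interval of length $\ell$, or of $n$ draws without replacement from a population in such an interval. Then $\PP(|Z-\E Z|>t)\le2\exp(-2nt^2/\ell^2)$ (Hoeffding 1963). Second, let $Z$ be an average of $N$ independent $[0,1]$-valued variables with $\E Z\ge\lambda$. Then Chernoff's bound gives
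\begin{equation}\label{eq:chernoff}
\PP\{Z\le(1-\varepsilon)\lambda\}\le\exp(-\varepsilon^2N\lambda/2),\qquad0<\varepsilon<1.
\end{equation}

\subsection{Proof of Proposition~\ref{prop}}

Let $X_j'$ be a conditionally independent copy of $X_j$ given $(X_{-j},W)$, and let $F,F'$ be the corresponding values of $f$. By monotonicity $(F-F')(X_j-X_j')$ has a constant sign, so
\[
\omega_a\ge\tfrac12\E\big(|F-F'|\,|X_j-X_j'|\big).
\]
Also $\E|F-F'|\ge\E(F-F')^2=2V_a$, and $F\ne F'$ implies $X_j\ne X_j'$. This gives (i) and (iii). For (ii), $\PP(|X_j-X_j'|<\varepsilon)\le2B\varepsilon$, so $\omega_a\ge\varepsilon(V_a-B\varepsilon)$. Take $\varepsilon=V_a/(2B)$. \qed

\subsection{Proof of Theorem~\ref{thm1}}

Every direction $v$ in step 2 has $\|v\|\le1$, and truncation does not increase the distance to $b$. After an update, the squared distance to $b$ is therefore at most
\[
\|b-h\|^2-2\gamma\ip{b-h}{v}+\gamma^2\|v\|^2<\|b-h\|^2-\gamma^2 .
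\]
It starts at $1/4$, so there are fewer than $1/(4\gamma^2)=\theta^{-4}$ updates. Each pass through step 2 costs $O(pMN)$ operations. This proves (i).

By the stopping rule, $|\ip{r_{jm}}{r_{lk}}|\le\gamma$ whenever $j\ne l$. Let $K=|\mB(g)|\ge1$. For each $j\in\mB(g)$ choose $v_j\in\{\pm r_{jm}:m\le M\}$ with $\ip g{v_j}\ge\theta$. Then
\[
K^2\theta^2\le\|g\|^2\,\Big\|\sum_jv_j\Big\|^2\le K+K^2\gamma .
\]
Since $\gamma=\theta^2/2$, we get $K\le2\theta^{-2}$. \qed

\subsection{Proof of Theorem~\ref{thm2} and Corollary~\ref{cor}}

Let $\mu\in[0,1]^N$ have entries $\mu_i=f(X_{i,J},W_i)$. For $t\in\mathcal X$, let $\mu^{a,t}$ be the same vector with the $a$th argument of $f$ replaced by $t$. Define the set of \emph{baselines}
\[
\mG_a=\big\{\tfrac12(\mu^{a,0}+\mu^{a,1})\big\}\ \text{ (binary case)},
\qquad
\mG_a=\{\mu^{a,t_m}:m\le M\}\ \text{ (general case)}.
\]
It has at most $M$ elements and is determined by $(X_i,W_i)_{i\le N}$ and $J_{-a}$. The next two lemmas hold conditionally on $J$, under \eqref{eq:sizes}.

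\begin{lem}\label{lem1}
With probability at least $1-\delta/2$,
\[
\Big|\frac1n\sum_{i\in I}Y_ir_{jm,i}-\ip{\mu}{r_{jm}}\Big|\le\theta\qquad\text{for all }j,m.
\]
\end{lem}

\begin{proof}
Condition on $(X_i,W_i)_{i\le N}$, which fixes the residuals, and write $\mathbf Y=(Y_i)_{i\le N}$. By Hoeffding's inequality, $|\ip{\mathbf Y-\mu}{r_{jm}}|>\theta/2$ has probability at most $2e^{-N\theta^2/2}$. Given $\mathbf Y$ as well, the average over $I$ differs from $\ip{\mathbf Y}{r_{jm}}$ by more than $\theta/2$ with probability at most $2e^{-n\theta^2/8}$. A union bound gives $4pMe^{-n\theta^2/8}\le\delta/2$.
\end{proof}

\begin{lem}\label{lem2}
Assume Condition~\ref{c1}, let $j=J_a$, and suppose $\omega_a\ge\tau$. With probability at least $1-\delta/(2p)$ there are $m\le M$ and $g\in\mG_a$ such that $|\ip{\mu-g}{r_{jm}}|\ge4\theta$.
\end{lem}

\begin{proof}
Replacing $f$ by $1-f$ only changes the sign of $\mu-g$, so we may assume that $f$ is nondecreasing in its $a$th argument. Let $A$ attain the maximum in \eqref{eq:omega}, and let $\mathcal A$ be the $\sigma$-field generated by $(X_{i,A},W_i)_{i\le N}$. The baselines are $\mathcal A$-measurable. So are the residuals of all predecessors of $j$, because they are computed from the columns of those predecessors alone.

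Let $L=\lfloor\theta^{-4}\rfloor$. Let $\mH$ be the set of all vectors that can be reached from $(1/2,\dots,1/2)$ by at most $L$ updates, using any of the directions listed in step 2, whether or not they pass the test there. Each update has at most $2(p-1)M+1$ possible directions. Hence
\begin{equation}\label{eq:H}
\mH\text{ is $\mathcal A$-measurable},\qquad|\mH|\le(2pM)^L ,
\end{equation}
and by Theorem~\ref{thm1}(i) the final fit $\hat h$ belongs to $\mH$.

For a given $m$, let $b$ be as in step 1, let $r=r_{jm}=b-\hat h$, and let $\pi=\E(b\mid\mathcal A)$. Given $\mathcal A$, the $b_i$ are independent Bernoulli variables with means $\pi_i$.

\medskip\noindent\emph{Binary case.}
Put $\Delta=\mu^{a,1}-\mu^{a,0}\in[0,1]^N$ and let $g$ be the baseline. Then $\mu-g=\Delta(b-\frac12)$. Since $\hat h\in[0,1]^N$,
\[
\ip{\mu-g}{r}=\tfrac12\PN(\Delta|b-\hat h|).
\]
The variables $\Delta_i\pi_i(1-\pi_i)$ are independent with mean $\omega_a\ge\tau$. By \eqref{eq:chernoff}, their average exceeds $\tau/2$ except with probability $e^{-N\tau/8}$. Suppose that it does. For each $h\in\mH$,
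\[
\E(|b_i-h_i|\mid\mathcal A)=\pi_i(1-h_i)+(1-\pi_i)h_i\ge\pi_i(1-\pi_i).
\]
By \eqref{eq:chernoff} again, $\PN(\Delta|b-h|)>\tau/4$ except with conditional probability $e^{-N\tau/16}$. A union bound over $\mH$ covers $\hat h$, and gives $\ip{\mu-g}{r}\ge\tau/8=4\theta$.

\medskip\noindent\emph{General case.}
The difference $X_j-(M+1)^{-1}\sum_m\one\{X_j>t_m\}$ lies in $[0,1/(M+1)]$. Its conditional covariance with $f$ is therefore at most $1/\{4(M+1)\}\le\tau/4$ in absolute value. Hence there is a nonrandom $m$ with
\[
\E\,\Cov\big(f,\one\{X_j>t_m\}\mid X_A,W\big)\ge3\tau/4 .
\]
Take this $m$ and $g=\mu^{a,t_m}$. By monotonicity, $\mu_i\ge g_i$ when $b_i=1$ and $\mu_i\le g_i$ when $b_i=0$. Consequently
\begin{equation}\label{eq:sign}
(\mu-g)(b-h)=|\mu-g|\,|b-h|\qquad\text{for every }h\in[0,1]^N .
\end{equation}
Apply this with $h=\pi$, and note that $\E\{g_i(b_i-\pi_i)\}=0$. It follows that
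\[
Z=\PN(|\mu-g|\,|b-\pi|)
\]
is an average of independent $[0,1]$-valued variables with mean at least $3\tau/4$. By \eqref{eq:chernoff}, $Z>\tau/2$ except with probability $e^{-N\tau/24}$.

Next define
\begin{align*}
U(h)&=\PN\big[\pi\one\{h<\eta\}+(1-\pi)\one\{h>1-\eta\}\big],\\
\widehat U(h)&=\PN\big[b\one\{h<\eta\}+(1-b)\one\{h>1-\eta\}\big].
\end{align*}
For $h\in\mH$ we have $\E\{\widehat U(h)\mid\mathcal A\}=U(h)$. By \eqref{eq:chernoff} and a union bound, outside an event of probability $|\mH|e^{-N\tau/32}$ no $h\in\mH$ has both $U(h)>\tau/4$ and $\widehat U(h)\le\tau/8$. The stopping rule gives
\[
\gamma\ge\ip{b-\hat h}{c(\hat h)}\ge\widehat U(\hat h)-\eta ,
\]
so $\widehat U(\hat h)\le\eta+\gamma\le\tau/8$. Therefore $U(\hat h)\le\tau/4$.

We now split $Z$ according to the size of the residual. If $|r_i|\ge\eta$, then $|b_i-\pi_i|\le|r_i|/\eta$. If $|r_i|<\eta$, then either $b_i=1$ and $\hat h_i>1-\eta$, or $b_i=0$ and $\hat h_i<\eta$. In both cases $|b_i-\pi_i|$ equals the $i$th summand of $U(\hat h)$. Together with \eqref{eq:sign}, this yields
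\[
\tau/2<Z\le\eta^{-1}\ip{\mu-g}{r}+U(\hat h).
\]
Hence $\ip{\mu-g}{r}\ge\eta\tau/4=\tau^2/64=4\theta$.

\medskip
In both cases, \eqref{eq:H} bounds the failure probability by $2(2pM)^Le^{-N\tau/32}$. This is at most $\delta/(2p)$ by \eqref{eq:sizes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
With probability at least $1-\delta$, the conclusion of Lemma~\ref{lem1} holds, and so does that of Lemma~\ref{lem2} for every $a$ with $\omega_a\ge\tau$. Work on this event.

If $T_j\ge2\theta$, then $j\in\mB(\mu)$ by Lemma~\ref{lem1}. So $|\Mh|\le2\theta^{-2}$ by Theorem~\ref{thm1}(ii).

Put $\mB_a=\bigcup_{g\in\mG_a}\mB(g)$. Suppose that $\omega_a\ge\tau$ and $j=J_a\notin\mB_a$. With $m$ and $g$ from Lemma~\ref{lem2},
\[
T_j\ge|\ip{\mu-g}{r_{jm}}|-|\ip{g}{r_{jm}}|-\theta\ge4\theta-\theta-\theta=2\theta ,
\]
so $j$ is selected.

It remains to bound $\PP(J_a\in\mB_a)$. The residuals do not involve the responses. Thus $\mB_a$ is determined by $(X_i,W_i)_{i\le N}$ and $J_{-a}$, and it has at most $2M\theta^{-2}$ elements. Since $J$ is independent of $(X_i,W_i)_{i\le N}$, Condition~\ref{c2} gives $\PP(J_a\in\mB_a)\le2M/(\theta^2D)$. Summing over $a$ completes the proof.
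\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that there are $D\ge1$ hidden positions. Apply Theorem~\ref{thm2} with $s=1$ and $J_1$ uniform on them. We obtain $1/2<1/4+2M/(\theta^2D)$, that is, $D<8M\theta^{-2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

Given $J$, model \eqref{eq:sim} satisfies Condition~\ref{c1}, so Lemmas~\ref{lem1} and~\ref{lem2} apply. Only the bound on $\PP(J_a\in\mB_a)$ has to change.

Consider the $N$ points $(\psi_{J_c}(X_{i,J_c}))_{c\ne a}$ in $\mathbb R^{s-1}$. Let $\mathcal K_a\subset\{0,1\}^N$ consist of the indicators of the subsets cut out by open or closed halfspaces, including the empty and full sets. Halfspaces in $\mathbb R^{s-1}$ have Vapnik--Chervonenkis dimension $s$, so the Sauer--Shelah lemma gives $|\mathcal K_a|\le(N+1)^s$. The set $\mathcal K_a$ depends only on the covariates and on $J_{-a}$.

Since $\phi$ is monotone, $\one\{\mu^{a,t}>v\}\in\mathcal K_a$ for all $t$ and $v$. The identity $\mu^{a,t}=\int_0^1\one\{\mu^{a,t}>v\}\,dv$ then shows that every baseline lies in the convex hull of $\mathcal K_a$, whatever the link and the coefficients are. Hence
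\[
\mB_a\subset\bigcup_{g\in\mathcal K_a}\mB(g).
\]
The right side has at most $2\theta^{-2}(N+1)^s$ elements and is determined by the covariates and $J_{-a}$. Condition~\ref{c2} and a sum over $a$ finish the proof. \qed

\subsection{Proof of Theorem~\ref{thm4}}

Let $\sigma$ be the random order. Let $\mB^\sigma(g)$ be the set of Theorem~\ref{thm1} for the full procedure run in this order. Let $\mB^{\mC}(g)$ be the corresponding set of variables $j\notin\mC$ for the residuals of Section 4.2.

Fix the covariates and a vector $g\in[0,1]^N$. The variable $\sigma(q+1)$ has the same residuals in both procedures. Given $q$ and $\sigma(1),\dots,\sigma(q)$, it is uniform outside $\mC$. Therefore
\begin{equation}\label{eq:pin}
\E|\mB^{\mC}(g)|\le p\,\PP\{\sigma(q+1)\in\mB^\sigma(g)\}\le\frac pQ\,\E|\mB^\sigma(g)|\le\frac{2p}{\theta^2Q}.
\end{equation}
The second inequality holds because $q$ is uniform and independent of $\sigma$.

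Lemmas~\ref{lem1} and~\ref{lem2} hold conditionally on $(\sigma,q)$, with the same proofs. On their events, the selected variables outside $\mC$ lie in $\mB^{\mC}(\mu)$. An important variable $J_a\notin\mC$ is selected unless it lies in $\mB^{\mC}(g)$ for some $g\in\mG_a$.

The vector $\mu$ and the baselines are independent of $(\sigma,q)$, so \eqref{eq:pin} applies to them. Markov's inequality gives $\PP\{|\mB^{\mC}(\mu)|>p/R\}\le2R/(\theta^2Q)$. By Condition~\ref{c2}, the probability that $J_a$ lies in one of the sets $\mB^{\mC}(g)$, $g\in\mG_a$, is at most $2Mp/(\theta^2QD)$. Adding these bounds proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm5}}

For (i), let $f$ be the majority of $s$ bits. Each of them has importance
\[
\frac14\binom{s-1}{(s-1)/2}2^{-(s-1)}\ge\frac1{4\sqrt{2s}}\ge\frac1{6\sqrt s}.
\]

For (ii), let $J_1$ be uniform and let $Y$ be Bernoulli with mean $\frac12+4\tau(X_{J_1}-\frac12)$. Then $\omega_1=\tau$. Compare the joint law of $J_1$ and the data with the law under which the responses are independent fair bits. The Kullback--Leibler divergence is at most $16n\tau^2$. Under the second law, $J_1$ is selected with probability at most $K/p$. The data processing inequality, applied to this event, gives $16n\tau^2\ge\frac12\log(p/K)-\log2$. \qed

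\subsection{Proof of Theorem~\ref{thm6}}

\emph{The model.}
Put $\alpha=1/8$, $\rho=\lceil2\sqrt D\rceil$ and $\kappa=1/\{64(\rho+1)\}$, so that $1/(256\sqrt D)\le\kappa\le1/192$. For integers $u$ with the parity of $D$, define
\[
G(u)=\kappa\,\one\{|u|\le\rho\},\qquad
\Phi(u)=\alpha^{-1}\sum_vG(v)\,\mathrm{sign}(u-v),
\]
where $v$ runs over the same integers and $\mathrm{sign}(0)=0$. Then $|\Phi|\le1/8$, and for $w$ of the opposite parity
\begin{equation}\label{eq:cancel}
\alpha\{\Phi(w+1)-\Phi(w-1)\}=G(w+1)+G(w-1).
\end{equation}

Let $\chi_1,\dots,\chi_D$ be independent fair signs, and let $u=\sum_l\chi_l$. Given them, let $x_1,\dots,x_D$ be independent signs with means $\alpha\chi_l$. Choose distinct positions $j_1,\dots,j_D$ and set $X_{j_l}=(1-x_l)/2$. All other covariates are independent fair bits.

Draw $l$ uniformly from $\{1,\dots,D\}$, and put $J_1=j_l$ and $W=(\chi_1,\dots,\chi_D)$. The response is $Y=(1+y)/2$, where $y$ is a sign with conditional mean $\Phi(u)-x_lG(u)$. Thus
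\[
f(X_{J_1},W)=\tfrac12\{1+\Phi(u)+(2X_{J_1}-1)G(u)\},
\]
which is nondecreasing in $X_{J_1}$. Chebyshev's inequality gives $\PP(|u|\le\rho)\ge3/4$, so
\[
\omega_1\ge\frac{1-\alpha^2}{4}\,\E G(u)\ge\frac\kappa6\ge\tau .
\]

Write $\chi=\chi_l$, $x=x_l$ and $w=u-\chi$. Decompose $\Phi(w+\chi)=\Phi_0+\chi\Phi_1$ and $G(w+\chi)=G_0+\chi G_1$, where the four coefficients depend on $w$ only. By \eqref{eq:cancel}, $G_0=\alpha\Phi_1$. Given $W$ and the other covariates, the probability of $(x,y)$ is therefore
\begin{equation}\label{eq:split}
\tfrac14(1+\alpha\chi x)\big[1+y\{\Phi(w+\chi)-xG(w+\chi)\}\big]=\tfrac14(e+\chi\,o),
\end{equation}
where
\[
e=1+y(\Phi_0-\alpha G_1),\qquad
o=\alpha x+y(\Phi_1-xG_1+\alpha x\Phi_0-\alpha G_0).
\]
Note that $e$ does not depend on $x$. Also $e\ge6/7$, $|o|\le3/7$, and $o$ sums to zero over $(x,y)$.

\medskip\noindent\emph{Proof of (i).}
Averaging \eqref{eq:split} over the unobserved $\chi$ leaves $e/4$. Hence $X_{j_l}$ is a fair bit, independent of $Y$ and of all other covariates. Draw the positions $j_1,\dots,j_D$ uniformly at random. Given $l$, the data and the other $D-1$ positions, $j_l$ is uniform on the remaining $p-D+1$ positions. It is selected with probability at most $(p/16)/(p-D+1)\le1/4$. Some fixed choice of positions satisfies the same bound.

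\medskip\noindent\emph{Proof of (ii).}
We make the $\chi$'s functions of observed covariates. The first $2Dd$ covariates encode $D$ independent blocks of $d$ fair signs, together with their negatives. For each $l'\le D$, let $\chi_{l'}$ be the product of block $l'$ over a set $S_{l'}$ of size $k$. The positions $j_1,\dots,j_D$ lie among the other covariates, of which there are at least $p/2$. The family is indexed by these sets and positions.

The regression function can be written as a nondecreasing function by the usual slice construction (see Wegener 1987). Exactly $Dk$ of the $2Dk$ bits that encode the relevant signs and their negatives equal one. Keep the value of $f$ on inputs with exactly $Dk$ such ones, computing the $\chi$'s from the unnegated signs. Set it to $1$ on inputs with more ones and to $0$ on inputs with fewer. The model is unchanged, and $\omega_1\ge\tau$ as before.

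Now suppose that we are given $N$ pairs $(z,\zeta)$. Draw $l$, the positions, and the sets $S_{l'}$ for $l'\ne l$, uniformly at random. For each pair, use $z$ as block $l$. Simulate the other blocks, the signs $x_{l'}$ for $l'\ne l$, and the unused covariates. This determines $w$. Then draw $(x_l,y)$ with probabilities
\[
\tfrac14(e+2\zeta\,o),
\]
which are nonnegative and sum to one. Run the procedure on the resulting data, and reject the null hypothesis if it selects $j_l$.

Under the alternative, $\E(2\zeta\mid z)=\chi_l$ with $S_l=S$. By \eqref{eq:split} the data follow a model of the family, so the test rejects with probability at least $1/2$. Under the null hypothesis, $(x_l,y)$ has law $e/4$ given everything else that was generated. As in (i), $j_l$ is then conditionally uniform on at least $p/2-D+1\ge p/4$ positions, so the test rejects with probability at most $1/4$. \qed

\section*{REFERENCES}
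\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt}\small
\item Azadkia, M., and Chatterjee, S. (2021), ``A Simple Measure of Conditional Dependence,'' \emph{Annals of Statistics}, 49.
\item Barut, E., Fan, J., and Verhasselt, A. (2012), ``Conditional Sure Independence Screening,'' arXiv:1206.1024; \emph{Journal of the American Statistical Association}, 111 (2016).
\item Blum, A., Furst, M., Jackson, J., Kearns, M., Mansour, Y., and Rudich, S. (1994), ``Weakly Learning DNF and Characterizing Statistical Query Learning Using Fourier Analysis,'' \emph{Proceedings of STOC}.
\item B\"uhlmann, P., Kalisch, M., and Maathuis, M. H. (2010), ``Variable Selection in High-Dimensional Linear Models: Partially Faithful Distributions and the PC-Simple Algorithm,'' \emph{Biometrika}, 97.
\item Cand\`es, E., Fan, Y., Janson, L., and Lv, J. (2018), ``Panning for Gold: Model-X Knockoffs for High Dimensional Controlled Variable Selection,'' \emph{Journal of the Royal Statistical Society B}, 80.
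\item Cand\`es, E., and Plan, Y. (2009), ``Near-Ideal Model Selection by $\ell_1$ Minimization,'' \emph{Annals of Statistics}, 37.
\item Chandrasekaran, G., Meka, R., and Stavropoulos, K. (2025), ``Sparse Linear Regression Is Easy on Random Supports,'' arXiv:2511.06211.
\item Comminges, L., and Dalalyan, A. S. (2012), ``Tight Conditions for Consistency of Variable Selection in the Context of High Dimensionality,'' \emph{Annals of Statistics}, 40.
\item Fan, J., Feng, Y., and Song, R. (2011), ``Nonparametric Independence Screening in Sparse Ultra-High-Dimensional Additive Models,'' \emph{Journal of the American Statistical Association}, 106.
\item Fan, J., and Lv, J. (2008), ``Sure Independence Screening for Ultrahigh Dimensional Feature Space,'' \emph{Journal of the Royal Statistical Society B}, 70.
\item Fan, J., and Song, R. (2010), ``Sure Independence Screening in Generalized Linear Models With NP-Dimensionality,'' \emph{Annals of Statistics}, 38.
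\item Feldman, V., Gopalan, P., Khot, S., and Ponnuswami, A. K. (2009), ``On Agnostic Learning of Parities, Monomials, and Halfspaces,'' \emph{SIAM Journal on Computing}, 39.
\item Gamarnik, D., and Gaudio, J. (2019), ``Sparse High-Dimensional Isotonic Regression,'' \emph{Proceedings of NeurIPS}.
\item Genovese, C. R., Jin, J., Wasserman, L., and Yao, Z. (2012), ``A Comparison of the Lasso and Marginal Regression,'' \emph{Journal of Machine Learning Research}, 13.
\item H\'ebert-Johnson, U., Kim, M. P., Reingold, O., and Rothblum, G. N. (2018), ``Multicalibration: Calibration for the (Computationally-Identifiable) Masses,'' \emph{Proceedings of ICML}.
\item Hoeffding, W. (1963), ``Probability Inequalities for Sums of Bounded Random Variables,'' \emph{Journal of the American Statistical Association}, 58.
\item Li, R., Zhong, W., and Zhu, L. (2012), ``Feature Screening via Distance Correlation Learning,'' \emph{Journal of the American Statistical Association}, 107.
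\item Mossel, E., O'Donnell, R., and Servedio, R. A. (2004), ``Learning Functions of $k$ Relevant Variables,'' \emph{Journal of Computer and System Sciences}, 69.
\item Raghavendra, P., and Tan, N. (2012), ``Approximating CSPs With Global Cardinality Constraints Using SDP Hierarchies,'' \emph{Proceedings of SODA}.
\item Shah, R. D., and Peters, J. (2020), ``The Hardness of Conditional Independence Testing and the Generalised Covariance Measure,'' \emph{Annals of Statistics}, 48.
\item Trevisan, L., Tulsiani, M., and Vadhan, S. (2009), ``Regularity, Boosting, and Efficiently Simulating Every High-Entropy Distribution,'' \emph{Proceedings of CCC}.
\item Valiant, G. (2015), ``Finding Correlations in Subquadratic Time, With Applications to Learning Parities and the Closest Pair Problem,'' \emph{Journal of the ACM}, 62.
\item van de Geer, S. (2008), ``High-Dimensional Generalized Linear Models and the Lasso,'' \emph{Annals of Statistics}, 36.
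\item Wang, H. (2009), ``Forward Regression for Ultra-High Dimensional Variable Screening,'' \emph{Journal of the American Statistical Association}, 104.
\item Wang, X., and Leng, C. (2016), ``High Dimensional Ordinary Least Squares Projection for Screening Variables,'' \emph{Journal of the Royal Statistical Society B}, 78.
\item Wegener, I. (1987), \emph{The Complexity of Boolean Functions}, Wiley--Teubner.
\item Xu, M., Chen, M., and Lafferty, J. (2016), ``Faithful Variable Screening for High-Dimensional Convex Regression,'' \emph{Annals of Statistics}, 44.
\item Zhang, C.-H., and Zhang, S. S. (2014), ``Confidence Intervals for Low Dimensional Parameters in High Dimensional Linear Models,'' \emph{Journal of the Royal Statistical Society B}, 76.
\end{list}

\end{document}
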